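# A short proof of the satisfiability gap classification for Heyting algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bumpus and Kocsis classified the one-variable equations that have a finite satisfiability gap in Heyting algebras. Their proof rests on the Rieger–Nishimura description of all one-variable terms. We give a short, self-contained proof that needs no normal form for terms. It asks only whether the solutions of the equation are regular and whether they are complemented.

## 1. The theorem and its earlier proof

Heyting algebras are assumed to satisfy $0\ne1$. For an equation $E$ in one variable and a finite Heyting algebra $H$, let $\operatorname{ds}_H(E)$ be the proportion of elements of $H$ that solve $E$. The equation has *gap* $\varepsilon>0$ if, for every finite $H$,
$$\operatorname{ds}_H(E)=1\qquad\text{or}\qquad \operatorname{ds}_H(E)\le 1-\varepsilon .$$
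Two equations are *equivalent* if they have the same solutions in every Heyting algebra, finite or infinite.

**Theorem** (Bumpus–Kocsis [1]). *An equation in one variable has a gap if and only if it is equivalent to one of*
$$1=1,\qquad 0=1,\qquad x=1,\qquad \neg x=1,\qquad x\vee\neg x=1 .$$
*The largest gaps of the last three are $\frac12$, $\frac12$ and $\frac13$, respectively.*

This is Theorem 2.19 of [1], with the constants from its Proposition 2.2 and Theorem 2.4. The two constant equations are left implicit in that statement but are listed in Figure 1 of [1].

**Previous work.** The only earlier proof I know is the one in [1]. It invokes the theorem of Rieger [5] and Nishimura [4] that every one-variable term is equivalent to $1$ or to a member of one of two mutually recursive infinite sequences. (See Citkin [2] for a recent algebraic proof.) It then uses the order on these sequences, and an induction along them to control their values when a new top element is adjoined to an algebra.

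The gap $\frac13$ is proved twice in [1]: by induction on direct product decompositions, and by a series of lemmas on maximal non-complemented elements.

**What is new.** We replace the classification of terms by three cases on the solutions of the equation. This removes both the Rieger–Nishimura theorem and the induction along its sequences. The proof also uses no product decompositions or maximal elements. It assumes only the basic arithmetic of Heyting algebras.

**What is borrowed.** The two families of finite algebras in Cases 1 and 2 come from [1]. The map $c\mapsto c\wedge d$ in §3.1 is used for infinite algebras in [1, Theorem 4.11]. We observe that it gives the sharp finite bound directly. The three facts in §2 are standard, with (B) going back to McKinsey and Tarski [3]. We prove all three.

## 2. Three elementary facts

Implication is defined by $w\le y\to z\iff w\wedge y\le z$, and $\neg y$ means $y\to0$. Thus the order determines all the operations, and every finite distributive lattice is a Heyting algebra. Homomorphisms carry solutions of an equation to solutions.

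An element $a$ is

- *dense* if $\neg a=0$,
- *regular* if $\neg\neg a=a$,
- *complemented* if $a\vee\neg a=1$.

Recall that $a\le\neg\neg a$, that complemented elements are regular, and that $a\vee\neg a$ is always dense.

**(A)** *For $u\in H$, the map $y\mapsto y\wedge u$ is a homomorphism from $H$ onto the interval $[0,u]$.* (For $u=0$ we allow the one-element target.)

*Proof.* The lattice operations are preserved by distributivity. Implication is preserved because, for $w\le u$,
$$w\wedge(y\wedge u)\le z\wedge u\iff w\le (y\to z)\wedge u. \qquad\square$$

**(B)** *An equation that fails in some Heyting algebra fails in a finite one.*

*Proof.* Suppose it fails at $a$. Let $K$ be the sublattice generated by $0$, $1$, $a$ and the values at $a$ of all subterms of the equation. By distributivity $K$ is finite, so it is a Heyting algebra. Whenever $y$, $z$ and $y\to z$ lie in $K$, the last is also the implication computed in $K$. So both sides of the equation keep their values in $K$. $\square$

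**(C)** *Consider either of the following kinds of element:*

1. *dense elements other than $1$;*
2. *regular elements that are not complemented.*

*If one element of that kind solves an equation, then so does every element of that kind, in every Heyting algebra.*

*Proof.* If $d\ne1$ is dense, then the chain $0<d<1$ is a subalgebra, since $d\to0=0$.

If $a$ is of the second kind, put $b=\neg a$ and $s=a\vee b<1$. Then $\neg b=a$ and $a\wedge b=0$. Neither $a$ nor $b$ is $0$, since the other would then be $1$. So $\{0,a,b,s,1\}$ is a four-element Boolean lattice with an extra top. It is closed under implication. Indeed, for $y$ in this set, either $a\le y$ and $a\to y=1$, or $a\wedge y=0$ and $a\to y=b$. The same holds with $a$ and $b$ exchanged, and
$$s\to y=(a\to y)\wedge(b\to y),\qquad 0\to y=1,\qquad 1\to y=y.$$

Hence any two elements of the same kind are matched by an isomorphism of subalgebras. $\square$

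## 3. Proof of the theorem

### 3.1. The listed equations have gaps

The constant equations trivially have gaps. Each of $x=1$ and $\neg x=1$ has exactly one solution in every algebra, so each has gap $\frac12$. The two-element algebra shows that this is sharp.

Suppose $H$ is finite and $d=a\vee\neg a\ne1$ for some $a\in H$. The complemented elements fall into pairs $\{c,\neg c\}$, say $k$ pairs. Since $c\vee\neg c=1$, we can choose from each pair a member $c\not\le d$. As $d$ is dense, $\neg(c\wedge d)=c\to\neg d=\neg c$. Therefore
$$\neg\neg(c\wedge d)=c\ne c\wedge d .$$
So $c\wedge d$ determines $c$, and it is not regular, hence not complemented. This gives $k$ distinct elements besides the $2k$ complemented ones. Thus
$$\operatorname{ds}_H(x\vee\neg x=1)\le\tfrac23,$$
with equality in the three-element chain.

### 3.2. No other equation has a gap

Let $E$ be an equation not equivalent to $1=1$. By a *solution* we mean a solution of $E$ in any Heyting algebra.

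**Case 1: some solution $a$ is not regular.** We show that $E$ has no gap.

Apply (A) with $u=\neg\neg a>a$. In $[0,u]$ the element $a$ is a solution, is not the top, and has negation $\neg a\wedge u=0$. By (C), every dense element other than $1$ is a solution.

By (B), some finite algebra $K$ contains a non-solution $b$. Let $K_n$ be the distributive lattice obtained by putting a chain of $n$ new elements above the top $1_K$ of $K$. By (A), meeting with $1_K$ is a homomorphism $K_n\to K$. It fixes $b$, so $b$ is a non-solution in $K_n$ too. On the other hand, the $n$ elements $y$ with $1_K\le y<1$ are dense, so they are solutions. Hence
$$\frac{n}{|K|+n}\le\operatorname{ds}_{K_n}(E)<1,$$
and the left side tends to $1$.

**Case 2: every solution is regular, but some solution is not complemented.** Again we show that $E$ has no gap.

By (C), every regular element that is not complemented is a solution. Let $P_n$ be the lattice of subsets of an $n$-element set $e$, with a new top $1$ added above $e$. For nonempty $b\subseteq e$ we have $\neg b=e\setminus b$. So the $2^n-2$ nonempty proper subsets of $e$ are regular and not complemented, and are therefore solutions. The element $e$ is not a solution, because $\neg\neg e=1\ne e$. Hence
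$$\frac{2^n-2}{2^n+1}\le\operatorname{ds}_{P_n}(E)<1,$$
and the left side tends to $1$.

**Case 3: every solution is complemented.** We show that $E$ is on the list.

An equation $p=q$ is equivalent to $(p\to q)\wedge(q\to p)=1$, so write $E$ as $t(x)=1$. The values $t(0)$ and $t(1)$ are computed in the subalgebra $\{0,1\}$ and do not depend on the ambient algebra. Thus
$$r(x)=\bigl(x\wedge t(1)\bigr)\vee\bigl(\neg x\wedge t(0)\bigr)$$
reduces to one of $0$, $x$, $\neg x$, $x\vee\neg x$.

Meeting with $a$ identifies $a$ with $1$, and meeting with $\neg a$ identifies $a$ with $0$. So (A) gives
$$a\wedge t(a)=a\wedge t(1),\qquad \neg a\wedge t(a)=\neg a\wedge t(0).$$
If $a$ is complemented, taking the join of these equalities gives $t(a)=r(a)$. If $a$ is not complemented, then $t(a)\ne1$ by hypothesis, and $r(a)\le a\vee\neg a<1$. Hence $E$ is equivalent to $r(x)=1$.

The three cases are exhaustive, and the theorem is proved. $\blacksquare$

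## 4. Two by-products

Neither result in this section is needed for the theorem. The first says that a single five-element algebra distinguishes the cases.

**Corollary.** *A one-variable equation not equivalent to $1=1$ has a gap if and only if it has no solution in $P_2\setminus\{0,1\}$.*

*Proof.* In Case 1 the dense element $e$ of $P_2$ is a solution, and in Case 2 both atoms are solutions. In Case 3 none of these three elements is a solution, since none is complemented. The equation has a gap exactly in Case 3. $\square$

Section 3 of [1] shows that four classical principles in two variables have no gap, where the degree now counts pairs. It uses theorems of Pitts and Yankov, together with a separate count in $P_n$ for material implication. In fact $P_n$ handles all four at once.

**Proposition** ([1]). *None of the following equations has a gap:*

1. $(x\to y)\to x=x$;
2. $\neg y\to\neg x=x\to y$;
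3. $x\to y=\neg x\vee y$;
4. $(\neg x\to y)\to((x\to y)\to y)=1$.

*Proof.* In $P_n$ they fail at $(x,y)=(e,0)$, $(1,e)$, $(e,e)$ and $(e,e)$, respectively.

For subsets $v\not\subseteq w$ of $e$, implication in $P_n$ is given by $v\to w=(e\setminus v)\cup w$. Suppose $x,y\subseteq e$ and all four regions of their Venn diagram are nonempty. Then this rule gives
$$(x\to y)\to x=x,\qquad \neg y\to\neg x=x\to y=\neg x\vee y,$$
$$\neg x\to y=x\cup y=(x\to y)\to y.$$
So all four equations hold at $(x,y)$. At least $4^n-4\cdot3^n$ of the $(2^n+1)^2$ pairs are of this form, and this proportion tends to $1$. $\square$
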